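\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sag}{sag}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[The logarithm in uniform decoupling]{The sharp power of the logarithm in uniform $l^2$-decoupling for polynomials and convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\delta$-neighbourhood of any convex graph of bounded slope decouples into maximal flat pieces in $l^2(L^6)$ with constant $(\log\delta^{-1})^{1/6}(\log\log\delta^{-1})^{O(1)}$. No curvature or smoothness is assumed. For polynomials of degree $d$ the bound holds with an extra factor $d^{1/3}$. The exponents $1/6$ and $1/3$ are simultaneously optimal.
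\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Bourgain and Demeter \cite{BD} proved that the $\delta$-neighbourhood of the parabola decouples in $l^2(L^p)$, $2\le p\le6$, with constant $C_\varepsilon\delta^{-\varepsilon}$. After work on curves with vanishing curvature \cite{BGLSX}, Yang \cite{Yang} obtained a bound $C_{d,\varepsilon}\delta^{-\varepsilon}$ for all normalised polynomials of degree $d$, by adapting the partition to the curve. Roy \cite{Roy} proved the bound $C_\varepsilon\delta^{-\varepsilon}$ for all convex curves, with a partition depending on $\varepsilon$, and remarked that his argument does not reach a power of $\log\delta^{-1}$.

Much more is known when the curvature does not vanish. Guth, Maldague and Wang \cite{GMW} reduced the loss to a power of $\log\delta^{-1}$. For the parabola, Du \cite{Du1}, using an idea of Li and Yung \cite{LY}, removed the loss for $p<6$, and in \cite{Du2} found the exact order $(\log\delta^{-1})^{1/6}$ at $p=6$. We prove that $1/6$ is still the right exponent in the uniform problems of Yang and Roy. We also find the right power of the degree.

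\subsection{Motivation}
Put $n=\log\delta^{-1}$. A factor $n$ can enter $\|f\|_6^6$ in two ways. There may be $n$ dyadic heights of $|f|$ that contribute equally, as for quadratic Weyl sums. On a general curve there may also be $n$ dyadic lengths of flat pieces, and our bilinear estimate loses a factor equal to the number of lengths it uses. Paying both would give $n^2$.

We show that one does not pay both. If a part of $f$ contributes to $j$ heights, then its pieces can be merged so that only every $j$-th dyadic length occurs. The total loss is then $j\cdot(n/j)=n$.

\subsection{Admissible partitions}
We keep the terminology of \cite{Yang}. An interval $I$ has property $P(\delta)$ for $\phi$ if
$$|\phi(s)-\phi(c)-\phi'(c)(s-c)|\le2\delta$$
for all $s\in I$ and all interior points $c$ of $I$ at which $\phi$ is differentiable.

\begin{defn}
A finite partition $\cP$ of $[0,1]$ into intervals is sub-admissible at scale $\delta$ if no union of two adjacent intervals has property $P(\delta)$. It is admissible if, in addition, every $I\in\cP$ has property $P(\delta)$.
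\end{defn}

Let $\mathcal N^\phi_{I,\delta}=\{(\xi,\eta):\xi\in I,\ |\eta-\phi(\xi)|\le\delta\}$, and define $f_I$ by $\widehat{f_I}(\xi,\eta)=1_I(\xi)\hat f(\xi,\eta)$.

\subsection{The main theorem}
With a large absolute constant $C_0$, put
$$\Lambda(R)=(\log R)^{1/6}(\log\log R)^{C_0},\qquad R\ge16.$$

\begin{thm}\label{poly}
Let $2\le p\le6$ and $\delta>0$. Let $\phi$ be a real polynomial of degree at most $d$, $d\ge1$, and put $R=16+\delta^{-1}\sup_{[0,1]}|\phi''|$. If $\cP$ is admissible at scale $\delta$ and $f\in L^p(\R^2)$ has Fourier support in $\mathcal N^\phi_{[0,1],\delta}$, then
$$\|f\|_p\le Cd^{\frac12-\frac1p}\Lambda(R)\Big(\sum_{I\in\cP}\|f_I\|_p^2\Big)^{1/2},$$
where $C$ is absolute. If $\cP$ is only sub-admissible, the same holds with an extra factor $(\log R)^{1/2}$.
\end{thm}

\begin{prop}\label{sharp}
For every $d\ge2$ there is a polynomial of degree at most $d$ such that, for all small $\delta$ and every admissible partition, the best constant at $p=6$ is at least $cd^{1/3}(\log R)^{1/6}$. Here $c>0$ is absolute.
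\end{prop}

\subsection{Convex functions}
The only property of a polynomial that we use is that it has few inflection points. Theorem \ref{poly} is deduced from the next result.

\begin{thm}\label{convex}
Let $2\le p\le6$ and $\delta>0$. Let $\phi:[0,1]\to\R$ be convex and Lipschitz, and put $R=16+\delta^{-1}(\phi'(1-)-\phi'(0+))$. If $\cP$ is admissible at scale $\delta$ and $f\in L^p(\R^2)$ has Fourier support in $\mathcal N^\phi_{[0,1],\delta}$, then
$$\|f\|_p\le C\Lambda(R)\Big(\sum_{I\in\cP}\|f_I\|_p^2\Big)^{1/2},$$
where $C$ is absolute. If $\cP$ is only sub-admissible, the same holds with an extra factor $(\log R)^{1/2}$.
\end{thm}

{\it Remark.}
\begin{enumerate}
\item The substance of both theorems is the case $p=6$; smaller $p$ come from interpolation. One expects the bound $C(\log R)^{1/6}$ in Theorem \ref{convex} for all sub-admissible partitions. We fall short of this in two ways: a power of $\log\log R$ remains, and for partitions that are not admissible our exponent is $2/3$.
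\item Several tools are borrowed. Section \ref{secweak} uses the high/low method of \cite{GMW}. Its blocks of equal mass and stopping squares appear, for the parabola, in \cite[Lemma 5.1]{Du2}, and that paper also uses weak $(1,1)$ bounds for sectors. The broad--narrow argument is from \cite{BG}. Our windows are relatives of the wave envelopes of \cite{GM}, our atoms are modelled on \cite{Cal}, and random grids are used as in \cite{NTV}. The new steps are Proposition \ref{windows} and the multiscale bilinear estimate of Section \ref{secboot}.
\end{enumerate}

{\it Outline of the paper.} Section \ref{secmain} deduces both theorems from a bootstrap inequality for systems of lines. Section \ref{seclines} collects the geometry of such systems, and Section \ref{secweak} proves a weak type estimate for bounded pieces. Section \ref{secatoms} cuts a general function into bounded atoms and sorts them into windows. Section \ref{secboot} proves the bootstrap inequality. Proposition \ref{sharp} is proved in the appendix.

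{\it Notation.}
\begin{enumerate}
\item $X\lesssim Y$ means $X\le CY$ with $C$ absolute. We write $e(x)=e^{2\pi ix}$, and ``spectrum'' means Fourier support.
\item In Sections \ref{secatoms} and \ref{secboot}, $n=\log R$ is large and $X\lessapprox Y$ means $X\le(\log n)^CY$. A number is \emph{negligible} if it is $O_M(R^{-M})$ for all $M$, and a function is negligible on a set if its $L^1$ and $L^\infty$ norms there are. Such errors are only ever multiplied by $R^{O(1)}$, and we omit them from inequalities.
\item We use smooth compactly supported multipliers of Gevrey type, whose kernels at unit scale are $O(\exp(-|x|^{2/3}))$. Fix a small absolute $c_0>0$ and a real even $\psi$ with this decay, such that $\int\psi^2=1$ and $\hat\psi\ge0$ is supported in $[-c_0/2,c_0/2]$. By Poisson summation, $\sum_{k\in\Z}\psi(x-k)^2=1$. Put $\chi=\psi^2*\exp(-|\cdot|^{1/2})$. Then $\chi(t)\sim\exp(-|t|^{1/2})$, and $\chi$ has spectrum in $[-c_0,c_0]$.
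\end{enumerate}

\section{Proof of main theorem}\label{secmain}

Consider affine functions $l_\theta(s)=v_\theta s+c_\theta$, $1\le\theta\le N$, with $-R\le v_1<\dots<v_N\le R$, and the intervals
$$I_\theta(h)=\{s\in[0,1]:l_\theta(s)\ge l_{\theta'}(s)+h\text{ for all }\theta'\ne\theta\}.$$
We call $(l_\theta)$ a \emph{system of size $R$} if every $I_\theta(2)$ is nonempty. These intervals are then ordered like the slopes, and $v_{\theta+1}-v_\theta\ge4$, so $N\le R$. For $u:\R\to\mathbb C$ put
$$T_\theta u(x,t)=\chi(t)e(c_\theta t)u(x+v_\theta t).$$

\begin{defn}\label{defD}
Let $D(R)$ be the least constant such that
$$\Big\|\sum_\theta T_\theta u_\theta\Big\|_{L^6(\R^2)}\le D(R)\Big(\sum_\theta\|u_\theta\|_{L^6(\R)}^2\Big)^{1/2}$$
for every system of size $R$ and all $u_\theta$ with spectrum in $I_\theta(2)$.
\end{defn}

Clearly $D$ is nondecreasing and $1\lesssim D(R)\lesssim R^{1/2}$. The following bootstrap inequality is the heart of the paper.

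\begin{thm}\label{boot}
For all large $R$,
$$D(R)^6\le C\log R\,(\log\log R)^C+2^{-4}D(2R)^6.$$
\end{thm}

We iterate it. Since $2^{-4k}D(2^kR)^6\to0$, we obtain
\begin{equation}\label{Dbound}
D(R)\lesssim\Lambda(R).
\end{equation}
Frequency projections onto intervals are uniformly bounded on $L^p$, $2\le p\le6$. So interpolation with Plancherel's theorem gives the inequality of Definition \ref{defD} for all these $p$, with constant $O(\Lambda(R))$.

\subsection{Proof of Theorem \ref{convex}}
After a shear we may assume $|\phi'|\le R\delta$. For an interval $Y$, let $\sag(Y)$ be the largest vertical distance between the graph over $Y$ and its chord. It is continuous and monotone in $Y$, and at most $R\delta$.

\begin{lem}\label{equal}
Let $\delta'\ge\delta$, and let $Y_1,Y_2,\dots$ be non-overlapping intervals, from left to right, with $\delta'\le\sag(Y_k)\le2\delta'$. If $f_k$ has spectrum in $\mathcal N^\phi_{Y_k,\delta'}$, then $\|\sum f_k\|_p\lesssim\Lambda(R)(\sum\|f_k\|_p^2)^{1/2}$.
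\end{lem}

\begin{proof}
Rescale so that $\delta'=1$, and let $l_k$ be the chord over $Y_k$. Outside $Y_k$ the convex function $\phi-l_k$ is nonnegative and increases away from $Y_k$. It gains at least $1$ across every other $Y_{k'}$. Hence $l_{k'}\ge\phi\ge l_k+2$ on $Y_{k'}$ if $|k-k'|\ge3$. After restricting $k$ to a residue class modulo $3$, the chords form a system of size $R$ with $Y_k\subset I_k(2)$.

Write $f_k(x,t)=e(c_kt)U_k(x+v_kt,t)$, so that $U_k$ has spectrum in $Y_k\times[-3,3]$. Taylor expansion of $U_k$ in its second variable and \eqref{Dbound} give
$$\Big\|\sum_kf_k\Big\|_{L^p(\R\times[t_0,t_0+1])}\lesssim\Lambda(R)\sum_{m\ge0}\frac1{m!}\Big(\sum_k\|\partial_2^mU_k(\cdot,t_0)\|_p^2\Big)^{1/2}.$$
Take the $L^p$ norm in $t_0$. Minkowski's inequality and Bernstein's inequality $\|\partial_2^mU_k\|_p\le(6\pi)^m\|f_k\|_p$ finish the proof.
\end{proof}

The intervals $I\in\cP$ with $\sag(I)\ge\delta$ fall into $O(\log R)$ families to which Lemma \ref{equal} applies, and we sum these by Cauchy--Schwarz. If $\cP$ is admissible, then $\sag(I)\le2\delta$ and one family is enough.

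We may therefore assume that $f_I=0$ unless $\sag(I)<\delta$. Cut $[0,1]$ into intervals $Y$ with $\sag(Y)=\delta$, except that the last may have smaller sag. By Lemma \ref{equal}, $\|f\|_p^2\lesssim\Lambda(R)^2\sum_Y\|f_Y\|_p^2$. At a point of $Y$ at distance $r$ from $\partial Y$, the slope of $\phi$ differs from that of the chord by at most $\delta/r$. So every interval $J\subset Y$ with $|J|\le\dist(J,\partial Y)$ has property $P(\delta)$, and therefore meets $O(1)$ intervals of $\cP$. By the Marcinkiewicz multiplier theorem, applied on each half of $Y$, the multipliers $\sum_I\pm1_{I\cap Y}$ are uniformly bounded on $L^p$. Averaging over the signs gives $\|f_Y\|_p^2\lesssim\sum_I\|f_{I\cap Y}\|_p^2$. An interval with $\sag(I)<\delta$ overlaps at most two of the $Y$, so the theorem follows.\qed

\subsection{Proof of Theorem \ref{poly}}
Group $\cP$ into at most $2d$ intervals $Y_k$, each of which is either a single member of $\cP$ or an interval on which $\phi$ is convex or concave. Let $\nu_k>0$ with $\sum\nu_k=1$, and give the $k$-th copy of $\R^2$ the measure $\nu_k^2\,dx\,dt$. The map $g\mapsto(g_{Y_k}/\nu_k)_k$ is bounded on $L^2$. It is of weak type $(1,1)$ because the Hilbert transform is. As in Paley's inequality, interpolation and duality give
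$$\Big\|\sum_k(g_k)_{Y_k}\Big\|_6^6\lesssim\sum_k\nu_k^{-4}\|g_k\|_6^6.$$
Take $\nu_k$ proportional to $\|g_k\|_6^{6/5}$, and interpolate the result with $p=2$. We get
$$\|f\|_p\lesssim\Big(\sum_k\|f_{Y_k}\|_p^{p'}\Big)^{1/p'}\lesssim d^{\frac12-\frac1p}\Big(\sum_k\|f_{Y_k}\|_p^2\Big)^{1/2}.$$
It remains to rescale each $Y_k\notin\cP$ to $[0,1]$ and apply Theorem \ref{convex} to $\pm\phi$.\qed

\section{More on systems of lines}\label{seclines}

Fix a system of size $R$ and write $I_\theta=I_\theta(1)$. From now on $f_\theta=T_\theta u_\theta$, where $u_\theta\in L^2$ has spectrum in $I_\theta$. Put $D=D(2R)$. Doubling the lines and rescaling $t$ shows that
\begin{equation}\label{apriori0}
\Big\|\sum f_\theta\Big\|_6\lesssim D\Big(\sum\|u_\theta\|_6^2\Big)^{1/2}.
\end{equation}

\begin{lem}\label{orth}
\begin{enumerate}
\item If $\theta<\theta'$, then $f_{\theta'}\overline{f_\theta}$ has spectrum in $\{\xi>0,\ v_\theta\xi<\eta<v_{\theta'}\xi\}$.
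\item The functions $f_{\theta'}\overline{f_\theta}$, $\theta\ne\theta'$, are pairwise orthogonal.
\item Let $1<\theta<N$ and $\omega_\theta=v_{\theta+1}-v_{\theta-1}$. Then $I_\theta$ contains the $1/\omega_\theta$-neighbourhood of $I_\theta(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
A point of the spectrum in (1) has $\xi=s'-s$ and $|\eta-l_{\theta'}(s')+l_\theta(s)|\le2c_0$, with $s\in I_\theta$ and $s'\in I_{\theta'}$. Up to $2c_0$, the numbers $\eta-v_\theta\xi$ and $v_{\theta'}\xi-\eta$ equal $l_{\theta'}(s')-l_\theta(s')\ge1$ and $l_\theta(s)-l_{\theta'}(s)\ge1$. This proves (1).

Part (2) is the C\'ordoba--Fefferman argument. Let $s_1\le s_2\le s_3\le s_4$ with $s_i\in I_{\theta_i}$ and $s_1+s_4=s_2+s_3$. Then $l_{\theta_1}(s_1)+l_{\theta_4}(s_4)-l_{\theta_2}(s_2)-l_{\theta_3}(s_3)$ equals
$$(l_{\theta_1}-l_{\theta_2})(s_1)+(l_{\theta_4}-l_{\theta_3})(s_4)+(v_{\theta_3}-v_{\theta_2})(s_2-s_1).$$
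This is at least $1>4c_0$ unless $\theta_1=\theta_2$ and $\theta_3=\theta_4$. So the spectra in (2) are disjoint.

For (3), note that $l_\theta\ge l_{\theta\pm1}+1$ on the neighbourhood. It thus lies between $I_{\theta-1}(2)$ and $I_{\theta+1}(2)$, where all the remaining lines are below $\max(l_{\theta-1},l_{\theta+1})$.
\end{proof}

A \emph{block} is a set of consecutive indices. Two disjoint blocks are \emph{transversal} if the distance between their sets of slopes is at least the smaller of the two diameters.

\begin{lem}\label{broad}
Let the indices of a block have masses $\mu_\theta\ge0$ with sum $\mu$, and let $M\ge1$. The block can be cut into at most $3M$ blocks, each a singleton or of mass at most $\mu/M$. If $F_i$ are the sums of the $f_\theta$ over these blocks, then
$$\Big|\sum_iF_i\Big|\le3\max_i|F_i|+3M\max_{i,i'\ \mathrm{transversal}}\min(|F_i|,|F_{i'}|).$$
\end{lem}

\begin{proof}
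Choose the blocks greedily, so that any two neighbours have total mass above $\mu/M$. For the inequality it suffices to find a transversal pair among the blocks of the four largest $|F_i|$. Order these four from left to right. If the second has larger slope diameter than the third, take the first and the third. Otherwise take the second and the fourth.
\end{proof}

\begin{lem}\label{coords}
Let $\Theta_1,\Theta_2$ be transversal. There are linear coordinates $z=(z_1,z_2)$ with $z_2=t$, and unit speed curves $\gamma_1,\gamma_2:\R\to\R^2$ in the dual coordinates, such that the following hold.
\begin{enumerate}
\item The map $(p,q)\mapsto\gamma_1(p)+\gamma_2(q)$ is a bi-Lipschitz bijection of $\R^2$, with absolute constants.
\item For $\theta\in\Theta_i$, the graph of $l_\theta$ over $I_\theta$ is an arc of $\gamma_i$, with length element $\kappa_\theta\,ds$, where $\kappa_\theta=|\nabla_z(x+v_\theta t)|$. The spectrum of $f_\theta$ lies within $c_0$ of this arc.
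\item Let $E_\theta$ be the open $\frac12$-neighbourhood of the parameter interval of this arc. The $E_\theta$, $\theta\in\Theta_i$, are disjoint and lie in an interval of length $O(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the distance between the two sets of slopes. By reflection we may assume that $\Theta_1$ is on the left and has slope diameter at most $\Delta$. Let $v$ be its largest slope. Put $z_1=(x+vt)/\Delta$, so that the dual coordinates are $(\Delta\xi,\eta-v\xi)$. Let $\gamma_i$ parametrise the graph of $\max_{\theta\in\Theta_i}l_\theta$ over $\R$. In the new coordinates $\gamma_1$ has slopes in $[-1,0]$ and $\gamma_2$ has slopes in $[1,\infty)$. So the map in (1) is bi-Lipschitz, and it is onto by invariance of domain. Part (2) holds with $\kappa_\theta^2=\Delta^2+(v_\theta-v)^2$. Finally, between the arcs of $\theta$ and $\theta+1$ the curve follows $l_{\theta+1}$ for a length $\kappa_{\theta+1}/(v_{\theta+1}-v_\theta)\ge1$.
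\end{proof}

For a block $\tau\subset\Theta_i$, let $E_\tau$ be the convex hull of the $E_\theta$, $\theta\in\tau$. Once a transversal pair is fixed, squares and distances refer to the coordinates $z$. The constant Jacobian cancels from all estimates.

Let $W(z)=\exp(-|z|^{3/5})$. For a square $B$ with side $1/r$ and centre $z_B$, put
$$\psi_B(z)=(\psi\otimes\psi)(r(z-z_B)),\qquad W_B(z)=W(r(z-z_B)).$$
Then $1_B\lesssim|\psi_B|\lesssim W_B^2$, and $\sum_B\psi_B^2=1$ over a grid of such squares. If $g=|f|^2$, where $f$ has spectrum in a disc of radius $O(r)$, then $g\lesssim g*r^2W(r\,\cdot)$. Since $W(z)W(z')\le W(z+z')$, it follows that
\begin{equation}\label{locconst}
W_B(z)g(z)\lesssim|B|^{-1}\int gW_B\qquad\text{for all }z.
\end{equation}

\section{A weak type estimate for bounded pieces}\label{secweak}

\begin{prop}\label{weak}
Suppose $\|f_\theta\|_\infty^2\le\mu_\theta$. Put $\mu=\sum\mu_\theta$, $F=\sum f_\theta$ and $L=\sum|f_\theta|^2$, the sums being over a block. Then for all $\alpha,\lambda>0$,
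\begin{equation}\label{weak1}
\alpha^6|\{|F|>\alpha\}|\lesssim\lambda\mu\|F\|_2^2+\alpha\mu\|F\|_2\|(L-\lambda)_+\|_2.
\end{equation}
In particular, $\|F\|_{6,\infty}^6\lesssim\mu^2\|F\|_2^2$.
\end{prop}

\begin{proof}
Let $F_1,F_2$ be the sums over two transversal sub-blocks, and let $U=\{|F_1|,|F_2|>\alpha\}$. We first show that
\begin{equation}\label{weak2}
\alpha^4|U|\lesssim\|(L-\lambda)_+\|_2^2+\lambda\mu\alpha^{-2}\|F\|_2^2.
\end{equation}
Let $M=c\alpha^2/\lambda$ with $c$ small. If $M<1$, use $\|F_1\overline{F_2}\|_2^2\le\mu\|F\|_2^2$, which follows from Lemma \ref{orth}(2). Otherwise cut the two blocks into $O(M)$ blocks $\tau$, each a singleton or of mass at most $\mu/M$. Let $f_\tau=\sum_{\theta\in\tau}f_\theta$ and $g=\sum|f_\tau|^2$. By Lemma \ref{orth}(2), the off-diagonal part of $g$ has squared $L^2$ norm at most $\mu\|F\|_2^2/M$. Let $\cM$ be the Hardy--Littlewood maximal operator and $O=\{\cM g>2\lambda\}$. Then
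$$\int_O(\cM g)^2\lesssim\|(g-\lambda)_+\|_2^2,$$
which is bounded by the right side of \eqref{weak2}. Off $O$ we have $|F_i|\lesssim(M\lambda)^{1/2}$, so $U\subset O$.

Take a Whitney decomposition of $O$, and cut the squares of side larger than $1$ into unit squares. Let $B$ be one of the resulting squares, with side $1/r$. If $r=1$, no $\tau$ has $|E_\tau|<r$. If $r>1$, then $\int gW_B\lesssim\lambda|B|$, so by \eqref{locconst} the blocks with $|E_\tau|<r$ contribute at most $C(M\lambda)^{1/2}\le\alpha/2$ to $|F_i|$ on $B$. Let $G_i$ be $\psi_B$ times the sum over the remaining blocks. The $O(r)$-neighbourhoods of their arcs have bounded overlap, so $\|G_i\|_2^2\lesssim|B|\inf_B\cM g$.

The spectrum of $G_i$ lies within $O(r)$ of $\gamma_i$. By Lemma \ref{coords}(1), each value of $\hat G_1*\hat G_2$ is an integral over a set of diameter $O(r)$. Hence Cauchy--Schwarz gives
$$\alpha^4|U\cap B|\lesssim\|G_1G_2\|_2^2\lesssim|B|^{-1}\|G_1\|_2^2\|G_2\|_2^2\lesssim\int_B(\cM g)^2.$$
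Summing over $B$ proves \eqref{weak2}.

The bound \eqref{weak2} also holds for $U=\{|f_\theta|>\alpha\}$. Indeed, if $\alpha^2>2\lambda$ then $L-\lambda>\alpha^2/2$ on $U$, and otherwise we use $\|f_\theta\|_4^4\le\mu\|F\|_2^2$. For both kinds of $U$, the choice $\lambda=\mu$ gives $\alpha^6|U|\lesssim\mu^2\|F\|_2^2$. Since $\min(a,b+c)\le\sqrt{ab}+c$, we conclude that $\alpha^6|U|$ is bounded by the right side of \eqref{weak1}.

Now prove \eqref{weak1}, with a constant $C_1$, by induction on the number of indices. Apply Lemma \ref{broad} with $M=2\cdot6^6$. Singletons and transversal pairs contribute an absolute constant. Every other block has mass at most $\mu/M$. Also $\|F\|_2^2$ and $\|(L-\lambda)_+\|_2^2$ are superadditive over blocks. By induction and Cauchy--Schwarz these blocks contribute at most $6^6C_1/M=C_1/2$. So the induction closes if $C_1$ is large.
\end{proof}

\section{Atoms and windows}\label{secatoms}

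In this section and in \S\S\ref{secsq}--\ref{secbil} we make the following assumptions. The functions $u_\theta$ are indexed by $1<\theta<N$, and the spectrum of $u_\theta$ has distance at least $1/(2\omega_\theta)$ from $\R\setminus I_\theta$. We are given masses $\mu_\theta$ with
\begin{equation}\label{norm}
\|u_\theta\|_6^2\le\mu_\theta,\qquad\|u_\theta\|_2^2\le R^{10}\mu_\theta,\qquad\sum\mu_\theta=1.
\end{equation}
We write $\mu(\tau)$ for the mass of a block, and $\mu(V)=\sum_{v_\theta\in V}\mu_\theta$ for $V\subset\R$. We also fix transversal blocks $\Theta_1,\Theta_2$, with sums $F_1,F_2$, and put $K=(\log n)^3$.

\subsection{Atoms}
A long interval $I_\theta$ may have much shorter neighbours, so we cannot enlarge it by a fixed factor, as the usual wave packets would. The next lemma replaces them.

\begin{lem}\label{atoms}
Each $u_\theta$ is a sum of atoms $u_a$. An atom has an amplitude $A_a\in2^\Z$, $A_a\lesssim1$, and an interval $J_a$, $1\le|J_a|\lesssim K\omega_\theta$, with the following properties.
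\begin{enumerate}
\item The spectrum of $u_a$ has distance $\gtrsim K/|J_a|$ from $\R\setminus I_\theta$.
\item The function $f_a=T_\theta u_a$ satisfies $|f_a|\lesssim A_a\mu_\theta^{1/2}w_a$, where
$$w_a(x,t)=\chi(t)\exp\big(-(K\dist(x+v_\theta t,J_a)/|J_a|)^{1/2}\big).$$
\item For fixed $\theta$ and fixed amplitude, the $J_a$ have bounded overlap and $\sum w_a\lesssim1$.
\item For fixed $\theta$, $\sum A_a^6|J_a|\lessapprox1$ and $\sum A_a^2|J_a|\lessapprox R^{10}$.
\end{enumerate}
\end{lem}

\begin{proof}
We decompose $u=\mu_\theta^{-1/2}u_\theta$. By a smooth partition of unity write $u=\sum u_i$, where $u_i$ has spectrum in the part of $I_\theta$ at distance $\sim2^{-i}$ from $\partial I_\theta$. Only the $O(n)$ indices with $1\lesssim2^i\lesssim\omega_\theta$ occur. Let $P_i$ be a Gevrey multiplier, supported in a set of the same kind, with $P_iu_i=u_i$. Put
$$u^*(y)=\sup_{i,y'}\Big|\sum_{i'\ge i}u_{i'}(y')\Big|\Big(1+\frac{|y-y'|}{K2^i}\Big)^{-1}.$$
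Each partial sum is obtained from $u$ by smooth bumps of width $\sim2^{-i}$ at the two endpoints. Hence $u^*\lesssim K\cM u$ and $u^*\lesssim\|u\|_\infty\lesssim1$.

For $A\in2^\Z$ let $q_A(y)=\dist(y,\{u^*\le A\})$ and $G_{A,i}=\{q_A\le K2^i<q_{A/2}\}$. For each $i$ these sets partition $\R$, and $|u_i|\le4A$ on $G_{A,i}$. Let $q=\min(q_{A/2},CK\omega_\theta)$. Take a Whitney cover of $\{q>0\}$ by intervals $J$, so that $q\sim|J|$ on $3J$ and the $3J$ have bounded overlap. Let $\zeta_J$ be a subordinate partition of unity with $|\zeta_J'|\lesssim1/|J|$. The atom with amplitude $A$ and interval $J$ is $\mu_\theta^{1/2}$ times
\begin{equation}\label{atomdef}
\sum_iP_i(\zeta_J1_{G_{A,i}}u_i).
\end{equation}
Only terms with $K2^i\lesssim|J|$ are nonzero, and we ignore zero atoms. This gives (1). Part (4) follows from $\sum_J|J|\lesssim|\{u^*>A/2\}|$ and the maximal theorem. For (3), the intervals of one dyadic length with $x+v_\theta t\notin3J$ contribute $O(e^{-\sqrt K})=O(1/n)$, and there are $O(n)$ lengths.

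It remains to bound \eqref{atomdef} at a point $y$. If $y\notin J$, we use $\zeta_J(y')\lesssim|y-y'|/|J|$. The $i$-th term is then $\lesssim A2^i|J|^{-1}\exp(-c(2^{-i}\dist(y,J))^{2/3})$, and these sum to the bound in (2).

If $y\in J$, replacing $\zeta_J$ by the constant $\zeta_J(y)$ costs $\sum A2^i/|J|\lesssim A$. So consider $P_i(1_{G_{A,i}}u_i)(y)$ for $K2^i\lesssim|J|$. Suppose $2q_A(y)\le K2^i\le q_{A/2}(y)/2$. Then $G_{A,i}$ contains the $K2^{i-1}$-neighbourhood of $y$, and $|u_i(y')|\lesssim A(1+|y-y'|/K2^i)$. So the term is $u_i(y)+O(A/n)$. These $i$ are consecutive, so the sum of their $u_i(y)$ is a difference of two partial sums, each at most $2A$. If $K2^i<q_A(y)/2$ or $K2^i>2q_{A/2}(y)$, that neighbourhood misses $G_{A,i}$ and the term is $O(A/n)$. The $O(1)$ remaining terms are $O(A)$.
\end{proof}

For an atom of index $\theta$ put $|a|=\mu_\theta|J_a|$. For a set $\cB$ of atoms put
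$$F_\cB=\sum_{a\in\cB}f_a,\qquad L_\cB=\sum_{a\in\cB}A_a^2\mu_\theta w_a,\qquad\cost(\cB)=\sum_{a\in\cB}A_a^6|a|.$$
The atoms of index $\theta$ have cost $\lessapprox\mu_\theta$. If $0\le U_A\lesssim1$ and $p\in\{2,6\}$, then $(\sum_{A\in2^\Z}AU_A)^p\lesssim\sum A^pU_A$. So Lemma \ref{atoms} gives $\|F_\cB\|_2^2\lessapprox R^{10}$ and $\|F_\cB\|_\infty\le R$. With \eqref{apriori0} and H\"older's inequality it also gives
\begin{equation}\label{apriori}
\|F_\cB\|_6^6\lesssim D^6\mu(\tau)^2\cost(\cB)\qquad\text{if the indices of $\cB$ lie in the block $\tau$.}
\end{equation}

\subsection{Discarding atoms of small cost}\label{secdiscard}
We treat $\Theta_1$ and $\Theta_2$ separately, so fix $i$ and consider atoms with index in $\Theta_i$.

A \emph{scale} is a power of two $r$ with $2^{-5}\le r\lesssim R$. For each scale we define a partition $\cT_r$ of $\Theta_i$ into blocks. An index with $|E_\theta|>r$ forms a \emph{long} block by itself. The other indices are grouped into \emph{short} blocks, according to the dyadic interval of length $r$ that contains the left endpoint of $E_\theta$. A short block has $|E_\tau|\le2r$, and an interval of length $r$ meets $O(1)$ of the $E_\tau$.

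Take two translated dyadic grids, to be fixed below. A \emph{window} is a rectangle $Q=X\times V$, where $n^{-20}X$ and $V$ are intervals of the two grids with the same length in $[1,R^{100}]$. Two windows are nested or disjoint. An atom \emph{lies in} $Q$ if $X$ contains the centre $y_a$ of $J_a$, $v_\theta\in V$, and $|J_a|\le|V|$. Let $E_V$ be the convex hull of the $E_\theta$ with $\theta\in\Theta_i$ and $v_\theta\in V$.

We keep only the atoms $a$, of index $\theta$, that satisfy the following.
\begin{enumerate}
\item[(a)] $\mu_\theta\ge R^{-2}$ and $A_a\ge R^{-10}$.
\item[(b)] $\mu_\theta\ge n^{-10}\mu([v_\theta-n\omega_\theta,v_\theta+n\omega_\theta])$.
\item[(c)] $\mu(V)\ge n^{-10}\mu(\hat V)$ whenever $v_\theta\in V$ and $\hat V$ is the parent of $V$.
\item[(d)] $\mu(\tau)\ge n^{-10}\mu(V)(1+\dist(E_\tau,\partial E_V)/r)^{-2}$ whenever $v_\theta\in V$ and $\theta\in\tau\in\cT_r$.
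\item[(e)] $\dist(y_a,\partial X)\ge n^{-10}|X|$ and $\dist(v_\theta,\partial V)\ge n^{-10}|V|$ whenever $a$ lies in $X\times V$.
\end{enumerate}
Here $V$ ranges over sides of windows. The discarded atoms have cost $\lessapprox n^{-8}$, as we now check. For (a), use $N\le R$ and Lemma \ref{atoms}(4). The intervals in (b) overlap $O(n)$ times for each dyadic size of $\omega_\theta$, so the indices violating (b) have mass $O(n^{-8})$. The same bound holds for (c) and (d), by summing the right sides over all $V$, $r$ and $\tau$. For random translates of the grids, a given atom violates (e) with probability $O(n^{-9})$. We fix translates for which the cost of these atoms is at most its mean.

Only $R^{O(1)}$ atoms remain. Split them into $O(\log n)$ \emph{classes}, so that distinct amplitudes in a class have ratio at least $n^{200}$. Within a class, call $Q$ \emph{$A$-heavy} if the atoms of amplitude $A$ lying in $Q$ satisfy
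$$\sum|a|\ge n^{-200}|X|\mu(V)>0.$$
By (b), the smallest window in which $a$ lies is $A_a$-heavy. By (a) and Lemma \ref{atoms}(4), no window of the largest size is heavy. Let $Q_a^*=X^*\times V^*$ be the largest $A_a$-heavy window in which $a$ lies. We make one more restriction, leaving the heavy windows as they are.
\begin{enumerate}
\item[(f)] The atom $a$ lies in no $A'$-heavy window with $A'>A_a$.
\end{enumerate}
By Lemma \ref{atoms}(3), the atoms of amplitude below $A'$ lying in a maximal $A'$-heavy window have cost $\lesssim n^{-1200}A'^6|X|\mu(V)$. This is $O(n^{-1000})$ times the cost of the atoms of amplitude $A'$ lying there. So all discarded atoms together still have cost $\lessapprox n^{-8}$.

\subsection{Fitted families}
For a window $Q$, let $v_Q$ be the centre of $V$, and put
$$\Omega_Q=\{|t|\le n^3,\ \dist(x+v_Qt,\R\setminus X)\ge n^{-12}|X|\},\qquad\Omega_Q^+=\{x+vt\in X\text{ for all }v\in V\}.$$
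Define $\Omega_Q^\circ$ like $\Omega_Q$, with $n^{-11}$ in place of $n^{-12}$. For $|t|\le n^3$, changing the slope within $V$ moves $x+vt$ by at most $n^{-17}|X|$. So $\Omega_Q^\circ\subset\Omega_Q\subset\Omega_Q^+$, and by (e), $w_a$ is negligible off $\Omega_Q^\circ$ if $a$ lies in $Q$. Moreover,
\begin{equation}\label{disj}
\text{disjoint windows have disjoint sides $V$ or disjoint sets $\Omega_Q^+$.}
\end{equation}

A set $\cB$ of atoms is \emph{fitted} to a family of disjoint windows if every atom lies in one of them, and the set $\cB_Q$ of atoms lying in $Q$ has a single amplitude $A_Q$. In this case $\sum_Q\mu(V)1_{\Omega_Q^+}\le1$, and $\sum w_a\lesssim1$ over the atoms of $\cB$ of any one index. The \emph{density} of $Q$ is $\sigma_Q=\sum_{a\in\cB_Q}|a|/(|X|\mu(V))$. By maximality and (c),
\begin{equation}\label{density}
\sigma_Q\le2n^{-190}\qquad\text{if $Q=Q_a^*$ for an atom $a\in\cB_Q$.}
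\end{equation}

\begin{lem}\label{kakeya}
If $\cB$ is fitted, then $L_\cB\le Cn^{30}\max_Q\sigma_QA_Q^2+L'$, where $\|L'\|_2^2\lesssim\sum_Q\|L_{\cB_Q}\|_2^2$.
\end{lem}

\begin{proof}
Split $L_{\cB_Q}$ into a low and a high part by a Gevrey cutoff in $\xi$ that equals $1$ for $|\xi|\le n^{10}/|V|$. Both parts are negligible off $\Omega_Q$. The low part is at most $Cn^{10}|V|^{-1}A_Q^2\sum_{\cB_Q}|a|=Cn^{30}\sigma_QA_Q^2\mu(V)$, and we sum this over $Q$. The spectrum of $w_a$ lies in $\{|\eta-v_\theta\xi|\le c_0\}$. So by (e) the high part has spectrum in $\{\eta/\xi\in V\}$. By \eqref{disj}, the high parts are orthogonal up to negligible errors.
\end{proof}

\subsection{Choosing windows for a range of heights}
A \emph{height} is an integer $k$ with $R^{-3}\le2^k\le R$. Below, $H=[h,h+j)$ denotes a dyadic interval of length $j\ge1$ that contains a height.

\begin{prop}\label{windows}
Let $\cA$ be a class of retained atoms. For every $H$ there is a fitted set $\cA_H\subset\cA$, empty unless $j\lesssim n$, and each $a\in\cA_H$ has a scale $r_a\in2^{j\Z}$, with the following properties.
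\begin{enumerate}
\item Every atom belongs to $O(\log n)$ of the sets $\cA_H$.
\item Let $Q$ be the window of $a\in\cA_H$. View the spectrum of $u_a$ as a subset of $E_\theta$, and let $\varrho_a$ be its distance to $\partial E_V$. Then
$$10r_a\le\varrho_a<10\cdot2^jr_a,\qquad r_a\gtrsim1+\kappa_\theta K/|J_a|.$$
\item Let $r\ge r_a$, and let $\tau\in\cT_r$ contain the index of $a$. If $j=1$, then $\sigma_QA_Q^2\lesssim n^{-80}4^h\mu(\tau)$. If $j\ge2$, then $A_Q^2\lesssim n^{-80}4^h\mu(\tau)$ and $\tau$ is short.
\item For every height $k$, we have $|F_\cA-\sum_{H\ni k}F_{\cA_H}|\le2^{k-1}$ outside a set of measure $n^{-30}2^{-6k}$.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Construction.} Fix $a\in\cA$ and write $A=A_a$. Let $k_0$ be the least even integer with $4^{k_0}\mu(V^*)\ge n^{200}A^2$. By (a), $k_0\ge-Cn$. We divide the heights into three ranges.

If $4^k\mu(V^*)\le n^{-100}A^2$, we call $k$ \emph{low} for $a$. For each of the $O(\log n)$ other heights $k<k_0+2$, we put $a$ in $\cA_{[k,k+1)}$ with window $Q_a^*$. By \eqref{density},
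\begin{equation}\label{sp1}
\sigma_QA^2\le2n^{-90}4^h\mu(V)\qquad(j=1).
\end{equation}

Cover $[k_0+2,\infty)$ by the maximal dyadic intervals $H$ with $h-j\ge k_0$. They have $j\ge2$ and $h<k_0+3j$, so there are at most two of each length. Those containing a height have $j\lesssim n$. For such $H$ put $T=n^{200}4^{j-h}A^2\le\mu(V^*)$. We put $a$ in $\cA_H$, and its window is the largest one in which it lies with $\mu(V)<T$. This window is strictly inside $Q_a^*$, and $\mu(\hat V)\ge T$. By (c),
\begin{equation}\label{sp2}
A^2\le n^{-190}4^{h-j}\mu(V)\qquad(j\ge2).
\end{equation}
If there is no such window, we drop $a$ from $\cA_H$. In that case (b) gives
\begin{equation}\label{dropped}
A^2\lesssim n^{-80}4^h\mu_\theta.
\end{equation}
Property (1) is now clear.

{\it The set $\cA_H$ is fitted.} The windows of two atoms of equal amplitude are equal or disjoint, by maximality. Suppose that atoms with amplitudes $A<A'$ have intersecting windows $Q,Q'$. By (f), $Q\not\subset Q'$. So $Q'\subsetneq Q$. If $j=1$, this gives $n^{-100}A'^2<4^h\mu(V')\le4^h\mu(V)\lesssim n^{200}A^2$, contrary to $A'\ge n^{200}A$. If $j\ge2$, it gives $T'\le\mu(\hat V')\le\mu(V)<T$, which is also false.

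{\it Scales.} Let $r_a$ be the largest element of $2^{j\Z}$ with $10r_a\le\varrho_a$. By (d), for every scale $r\ge r_a$ the block $\tau\in\cT_r$ containing $\theta$ has $\mu(\tau)\gtrsim n^{-10}4^{-j}\mu(V)$. With \eqref{sp1} and \eqref{sp2}, this proves the inequalities in (3). If $j\ge2$ and $|E_\theta|>r_a$, then the choice $r=\max(r_a,\frac12)$ shows that \eqref{dropped} holds, and we drop $a$ as well. This completes (3). By Lemmas \ref{coords} and \ref{atoms}(1), both $\varrho_a$ and $|E_\theta|$ are $\gtrsim1+\kappa_\theta K/|J_a|$, and both are at least $\frac12$. This gives (2), and shows that $r_a$ is a scale.

{\it The error.} Let $\alpha=2^k$. The difference in (4) consists of dropped atoms and of atoms for which $k$ is low. By \eqref{dropped}, the first kind sum to $O(n^{-40}\alpha\sum\mu_\theta)$ pointwise. Let $\cB$ be the set of atoms of the second kind with a given amplitude $A$. It is fitted to the windows $Q_a^*$, and
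$$\|L_{\cB_Q}\|_2^2\le\|L_{\cB_Q}\|_\infty\|L_{\cB_Q}\|_1\lesssim A^4\mu(V)\sum_{\cB_Q}|a|\le n^{-100}\alpha^{-2}\cost(\cB_Q).$$
Apply Proposition \ref{weak} to $F_\cB$ at level $\alpha/n^2$, with masses $CA^2\mu_\theta$ and $\lambda=Cn^{-160}A^2$. We have $A^4\|F_\cB\|_2^2\lesssim\cost(\cB)\lessapprox1$. Lemma \ref{kakeya} and \eqref{density} give $\|(L-\lambda)_+\|_2\lessapprox n^{-50}/\alpha$. Hence
$$\alpha^6|\{|F_\cB|>\alpha/n^2\}|\lessapprox n^{-40}.$$
There are $O(n)$ amplitudes, so (4) follows.
\end{proof}

\section{Proof of the bootstrap inequality}\label{secboot}

\subsection{Large values of the square function}\label{secsq}
Fix a set $\cA_H$ and a scale $r$. We consider subsets $\cB\subset\cA_H$ in two settings. In the \emph{local} setting, $\cB=\{a:r_a=r\}$. In the \emph{global} setting, $\cB$ is any set of atoms with $r_a\le r$.

For $\tau\in\cT_r$, let $\cB_\tau$ be the set of atoms of $\cB$ with index in $\tau$, and let $f_\tau=F_{\cB_\tau}$. Put $g_\tau=|f_\tau|^2$ if $\tau$ is short, and $g_\tau=L_{\cB_\tau}$ if $\tau$ is long. We record where $f_\tau$ lives by a function $\pi_\tau$. In the global setting, $\pi_\tau=1$. In the local setting, $\pi_\tau=\sum_{a\in\cB_\tau}w_a$ if $\tau$ is long, and $\pi_\tau=\sum_Q1_{\Omega_Q}$ if $\tau$ is short, the sum being over the windows of the atoms of $\cB_\tau$. For these windows, Proposition \ref{windows}(2) shows that $E_\tau\subset E_V$ and
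\begin{equation}\label{inside}
8r\le\dist(p,\partial E_V)\lesssim2^jr\qquad(p\in E_\tau).
\end{equation}
In particular all slopes of $\tau$ lie in $V$, so these sets $\Omega_Q$ are disjoint. In all cases $|f_\tau|^2\lesssim\pi_\tau g_\tau$ and $\pi_\tau\lesssim1$.

For dyadic $m\in[R^{-2}/2,1]$, write $\tau\sim m$ if $m\le\mu(\tau)<2m$. Put
$$g_m=\sum_{\tau\sim m}g_\tau,\qquad\rho_m=n^{-2}+m\sum_{\tau\sim m}\pi_\tau.$$
For $B$ in the grid of squares of side $1/r$, define
$$g(B,m)=\frac1{|B|}\int g_mW_B,\qquad\rho(B,m)=\sup\rho_mW_B^{1/2},\qquad b(B,m)=\Big(\frac{g(B,m)}{m\rho(B,m)}\Big)^{1/2}.$$
By Proposition \ref{windows}(2),
\begin{equation}\label{wconst}
w_a(z')\lesssim w_a(z)\exp\big(C(r|z-z'|)^{1/2}\big)\qquad(a\in\cB).
\end{equation}
So \eqref{locconst} holds for every $g_\tau$. By Cauchy--Schwarz,
\begin{equation}\label{sup}
|\psi_B|g_m\lesssim g(B,m),\qquad\Big|\psi_B\sum_{\tau\sim m}f_\tau\Big|\lesssim b(B,m)\rho(B,m)W_B.
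\end{equation}

In the global setting, $\sum_m\rho(B,m)\lesssim1$. In the local setting we can even sum over the scales:
\begin{equation}\label{pack}
\sum_{r\in2^{j\Z}}\sum_{B,m}\rho(B,m)W_B(z)\lesssim1.
\end{equation}
Indeed, there are $O(n^2)$ pairs $(r,m)$, so the left side is at most a constant times
$$1+\sum_r\sum_{\tau\in\cT_r}\mu(\tau)\sup_{z'}\pi_\tau(z')W(r(z-z'))^{1/2}.$$
By \eqref{wconst}, the long blocks contribute $\lesssim\sum_{a\in\cA_H}\mu_\theta w_a(z)\lesssim1$. A short block and a window $Q$ contribute a negligible amount unless $z$ is within $n^2/r$ of $\Omega_Q$. Over this distance $t$ changes by $O(n^2)$ and $x+v_\theta t$ by $O(n^2|J_a|)$, where $a$ is an atom of the block in $Q$. So $z\in\Omega_Q^+$. By \eqref{inside}, each index lies in $O(1)$ of the short blocks used by $Q$. Hence the short blocks contribute $\lesssim\sum_Q\mu(V)1_{\Omega_Q^+}(z)\le1$.

\begin{lem}\label{large}
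Put $\cE(\beta)=\beta^2\sum_B|B|\big(\sum_{m:\,b(B,m)>\beta}g(B,m)\big)^2$, for dyadic $\beta\in[n^{-15}2^h,R^2]$. Then
$$\sup_\beta\cE(\beta)\lessapprox\cost(\cB)\ \ \text{(local setting)},\qquad\sum_\beta\cE(\beta)\lessapprox D^6\cost(\cB)\ \ \text{(global setting)}.$$
\end{lem}

\begin{proof}
Fix $m$, and let $c_m=\sum_{\tau\sim m}\cost(\cB_\tau)$. We claim that for dyadic $\beta\in[n^{-20}2^h,R^3]$,
\begin{equation}\label{claim}
g_m\le C\beta^2m\rho_m+g_{m,\beta},
\end{equation}
where $\beta^2\|g_{m,\beta}\|_2^2\lesssim c_m$ in the local setting, and $\sum_\beta\beta^2\|g_{m,\beta}\|_2^2\lesssim D^6c_m$ in the global one.

Write $f_\tau=\sum_{\theta\in\tau}f_{\tau,\theta}$ according to the index, and let $h_\tau=\sum_{\theta<\theta'}f_{\tau,\theta'}\overline{f_{\tau,\theta}}$. This vanishes for long blocks, and $g_\tau\le CL_{\cB_\tau}+2\operatorname{Re}h_\tau$.

{\it The diagonal part.} The atoms with $A_a^2\le\beta^2m$ contribute $O(\beta^2m\rho_m)$ to $\sum_{\tau\sim m}L_{\cB_\tau}$. Let $\cB'$ be the set of the others. By Proposition \ref{windows}(3), it is empty unless $j=1$. In that case apply Lemma \ref{kakeya} to $\cB'$. The constant term is $O(n^{-50}4^hm)\le\beta^2m\rho_m$. Since $\varrho_a\lesssim r$, the atoms in one window belong to $O(1)$ blocks, so $\|L_{\cB'_Q}\|_\infty\lesssim A_Q^2m$. Thus
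$$\beta^2\|L'\|_2^2\lesssim\sum_{a\in\cB'}\beta^2mA_a^4|a|.$$
As $\beta^2m<A_a^2$ here, the sum of this over $\beta$ is $O(c_m)$.

{\it The off-diagonal part.} In this step $\tau\sim m$ is short. Let $v^-,v^+$ be its extreme slopes, and let $S_\tau$ be the multiplier $\frac12(\operatorname{sgn}(\eta-v^-\xi)-\operatorname{sgn}(\eta-v^+\xi))$. By Lemma \ref{orth}(1), $S_\tau h_\tau=h_\tau$. The symbols have disjoint supports. Each $S_\tau$ is a combination of the Hilbert transforms along the lines $x+v^\pm t=\text{const}$, so it is of weak type $(1,1)$ uniformly. Let $\nu=\sum_\tau\pi_\tau$. The $\pi_\tau$ are indicator functions, so
$$\sum_\tau\|\pi_\tau S_\tau(\nu G)\|_2^2\le\int|G|^2\nu^2,\qquad\sum_\tau|\{|S_\tau(\pi_\tau\nu G)|>\lambda\}|\lesssim\frac1\lambda\int|G|\nu^2.$$

In the local setting, let $\pi_\tau^\circ=\sum_Q1_{\Omega_Q^\circ}$ and restrict $G$ to the strip $|t|\le n^3$. Inside the strip, a line $x+v^\pm t=\text{const}$ that meets $\Omega_Q^\circ$ stays in $\Omega_Q$. So $\pi_\tau^\circ S_\tau(\nu G)=\pi_\tau^\circ S_\tau(\pi_\tau\nu G)$. In the global setting let $\pi_\tau^\circ=1$ and use the whole plane. In both cases the map $G\mapsto(\pi_\tau^\circ S_\tau(\nu G))_\tau$ is of type $(2,2)$ and of weak type $(1,1)$ for the measure $\nu^2dz$. By Marcinkiewicz interpolation and duality, its adjoint
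$$(\varphi_\tau)\mapsto\nu^{-1}\sum_\tau S_\tau(\pi_\tau^\circ\varphi_\tau)$$
is bounded into $L^p(\nu^2dz)$ for $2\le p<\infty$, and hence also on $L^{3,\infty}$. Let $G$ be the image of $(\pi_\tau^\circ h_\tau)_\tau$. Then $\sum h_\tau=\nu G$ up to an error of negligible $L^2$ norm. With $\lambda=\beta^2m^2$,
$$|\nu G|\le\beta^2m\rho_m+|\nu G|1_{\{|G|>\lambda\}}.$$
The squared $L^2$ norm of the last term, multiplied by $\lambda$, is $\lesssim\sum_\tau\|\pi_\tau^\circ h_\tau\|_{3,\infty}^3$. The sum of these products over $\beta$ is $\lesssim\sum_\tau\|h_\tau\|_3^3$.

Now $h_\tau$ is the projection of $|f_\tau|^2-\sum_\theta|f_{\tau,\theta}|^2$ onto $\{\xi>0\}$, and this projection is bounded on $L^3$ and $L^{3,\infty}$. By H\"older's inequality, $\|\sum_\theta|f_{\tau,\theta}|^2\|_3^3\lesssim m^2\cost(\cB_\tau)$. So \eqref{apriori} gives $\|h_\tau\|_3^3\lesssim D^6m^2\cost(\cB_\tau)$, which settles the global setting. In the local setting, let $f_{Q,\tau}$ be the part of $f_\tau$ from the window $Q$. It has a single amplitude, so Proposition \ref{weak} gives
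$$\|f_{Q,\tau}\|_{6,\infty}^6\lesssim(A_Q^2m)^2\|f_{Q,\tau}\|_2^2\lesssim m^2\cost(\cB_\tau\cap\cB_Q).$$
These parts live on the disjoint sets $\Omega_Q^\circ$. Hence $\|\pi_\tau^\circ h_\tau\|_{3,\infty}^3\lesssim m^2\cost(\cB_\tau)$, and \eqref{claim} is proved.

{\it Conclusion.} If $b(B,m)>C'\beta$ with $C'$ large, then \eqref{claim} gives $g(B,m)\lesssim|B|^{-1}\int|g_{m,\beta}|W_B$. So the lemma holds with $\cE(\beta)$ replaced by $\beta^2\sum|B|g(B,m)^2$, summed over the pairs with $b(B,m)>\beta$, and for a slightly wider range of $\beta$.

Fix $B$. If $\beta<b(B,m)\le n\beta$, then $n^{-2}\beta^2m\le g(B,m)\lesssim n^2\beta^2m$. The sum of these terms is therefore dominated by its $O(\log n)$ terms with the largest $m$. Hence
$$\Big(\sum_{b>\beta}g(B,m)\Big)^2\lesssim\log n\sum_{b>\beta}g(B,m)^2+n\sum_{b>n\beta}g(B,m)^2.$$
Applying the preceding bound at the thresholds $\beta$ and $n\beta$ proves the lemma.
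\end{proof}

\subsection{The bilinear estimate}\label{secbil}

\begin{prop}\label{bilinear}
We have $\int\min(|F_1|,|F_2|)^6\lessapprox n^{1/2}D^3+n^{-1}D^6$.
\end{prop}

\begin{proof}
By \eqref{apriori}, the atoms discarded in \S\ref{secdiscard} contribute $\lessapprox n^{-8}D^6$. So we may replace $F_1,F_2$ by $F_\cA,F_{\cA'}$ for one class on each side. The values of the minimum below $2R^{-3}$ contribute $O(1)$, by the $L^2$ bound. The exceptional sets in Proposition \ref{windows}(4) also contribute $O(1)$.

There are $O(\log n)$ possible lengths of $H$. So we may fix two lengths $j,j'$. For a height $k$, let $H,H'$ be the dyadic intervals of these lengths that contain $k$, and put $\alpha=2^k$ and $\alpha_1=c\alpha/\log n$. It suffices to bound $\sum_k\alpha^6|\{|F_{\cA_H}F_{\cA'_{H'}}|>2\alpha_1^2\}|$. By symmetry we need only treat the part
$$P=\sum_{r\in2^{j\Z}}\Phi_r\Phi_r',\qquad\Phi_r=\sum_{a\in\cA_H,\ r_a=r}f_a,\qquad\Phi_r'=\sum_{a\in\cA'_{H'},\ r_a\le r}f_a,$$
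of the product. The other part has the two sides exchanged and a strict inequality. We use the local setting for $\Phi_r$, and the global setting, with primed notation, for $\Phi_r'$. Expand
$$P=\sum_r\sum_B\sum_{m,m'}\Big(\psi_B\sum_{\tau\sim m}f_{r,\tau}\Big)\Big(\psi_B\sum_{\tau'\sim m'}f'_{r,\tau'}\Big).$$
Write $b=b(B,m)$, $b'=b'(B,m')$ and $\beta_0=n^{-10}\alpha$. Let $P_1$ collect the terms with $\min(b,b')\le\beta_0$. Let $P_2$ collect the other terms with $bb'\le c_1\alpha_1^2$, and let $P_3$ be the rest.

{\it The terms $P_1$ and $P_2$.} By \eqref{sup} and \eqref{pack}, $|P_2|\le\alpha_1^2/3$ if the constant $c_1$ is small. By the same bounds and inclusion--exclusion,
$$|P_1|\lesssim\beta_0\sum_r(|\Phi_r|+|\Phi_r'|+\beta_0).$$
So $|P_1|\le\alpha_1^2/3$ unless some $|\Phi_r|$ or $|\Phi_r'|$ exceeds $n^5\alpha$. By \eqref{apriori} this happens on a set of measure $\lessapprox n^{-29}D^6\alpha^{-6}$, which is acceptable.

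{\it Orthogonality in $P_3$.} Write $P_3=\sum_{r,m}\sum_{\tau\sim m}f_{r,\tau}Z_{r,m}$. Here $Z_{r,m}=\sum_B\psi_B^2\Psi_{B,m}$, and $\Psi_{B,m}$ is the sum of the $f'_{r,\tau'}$ over those $m'$ that occur with $(B,m)$ in $P_3$. We claim that
\begin{equation}\label{bessel}
\|P_3\|_2^2\lesssim\sum_{r,m}\int g_{r,m}|Z_{r,m}|^2.
\end{equation}
Use the frequency coordinates $(p,q)$ of Lemma \ref{coords}(1). The spectrum of $Z_{r,m}$ lies within $O(c_0r)$ of $\gamma_2$. If $r_a=r$ and $c_0$ is small, then on the spectrum of $f_aZ_{r,m}$ the coordinate $p$ is within $r$ of the spectrum of $u_a$. In particular $p\in E_V$. By \eqref{disj}, the contributions of different windows are orthogonal up to negligible errors.

Fix a window. Group its terms by the pair $(r,\tau)$ if $\tau$ is short, and by the index $\theta$ alone if $\tau=\{\theta\}$ is long. We check that each $p$ occurs in $O(1)$ groups. Put $\varrho=\dist(p,\partial E_V)$. For short blocks, \eqref{inside} shows that $\varrho$ determines $r\in2^{j\Z}$ up to $O(1)$ choices, and then $p$ determines $\tau$ up to $O(1)$ choices. For long blocks we have $j=1$ and
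$$9r_a\le\varrho\le\varrho_a+|E_\theta|+r_a\le22|E_\theta|.$$
So $E_\theta$ has length $\gtrsim\varrho$ and comes within $\varrho$ of $p$, which leaves $O(1)$ indices. Thus the groups are almost orthogonal. Within a long group, Cauchy--Schwarz and $\sum w_a\lesssim1$ give
$$\Big|\sum_af_aZ_{r_a,m}\Big|^2\lesssim\sum_aA_a^2\mu_\theta w_a|Z_{r_a,m}|^2.$$
For a short block, the parts of $f_{r,\tau}$ from different windows live on disjoint sets. This proves \eqref{bessel}.

{\it The size of $P_3$.} We have $|Z_{r,m}|^2\lesssim\sum_B|\psi_B||\psi_B\Psi_{B,m}|^2$. The spectra of the $\psi_Bf'_{r,\tau'}$ have bounded overlap. So \eqref{bessel} and \eqref{sup} give
$$\|P_3\|_2^2\lesssim\sum|B|\,g(B,m)\,g'(B,m'),$$
summed over the $(r,B,m,m')$ that occur in $P_3$. For each of these there are dyadic $\beta<b$ and $\beta'<b'$ in $[n^{-11}\alpha,n^{11}\alpha]$ with $\beta\beta'\gtrsim\alpha_1^2$: take $\beta\sim\min(b,n^{10}\alpha)$, and likewise $\beta'$. There are $O(\log n)$ values of each. Let $\cE_r$ and $\cE_r'$ be the quantities of Lemma \ref{large} for $\Phi_r$ and $\Phi_r'$. By Chebyshev's inequality, Cauchy--Schwarz and the local part of that lemma,
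\begin{align*}
\alpha^6|\{|P_3|>\alpha_1^2/3\}|&\lessapprox\sum_{\beta,\beta'}\sum_r\cE_r(\beta)^{1/2}\cE_r'(\beta')^{1/2}\\
&\lessapprox\cost(\cA_H)^{1/2}\Big(\sum_r\sum_{\beta'}\cE_r'(\beta')\Big)^{1/2}.
\end{align*}

{\it Summation over the heights.} Each $H$ contains at most $j$ heights, so Proposition \ref{windows}(1) gives
$$\sum_k\cost(\cA_H)\lessapprox j.$$
For fixed $r$, the function $\cE_r'$ depends on $k$ only through $H'$, and each $\beta'$ is used by $O(\log n)$ heights. So the global part of Lemma \ref{large} gives
$$\sum_k\sum_{\beta'}\cE_r'(\beta')\lessapprox D^6\sum_{H'}\cost(\cA'_{H'})\lessapprox D^6.$$
There are only $O(n/j)$ scales $r\in2^{j\Z}$. By Cauchy--Schwarz in $k$,
$$\sum_k\alpha^6|\{|P_3|>\alpha_1^2/3\}|\lessapprox j^{1/2}\Big(\frac njD^6\Big)^{1/2}=n^{1/2}D^3.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{boot}}
First suppose that the assumptions of Section \ref{secatoms} hold. Apply Lemma \ref{broad} with a large constant $M$. In $\int|\sum f_\theta|^6$, the singletons contribute $O(1)$. By \eqref{apriori0}, the other blocks contribute $O(M^{-2}D^6)$. With Proposition \ref{bilinear}, we get
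$$\Big\|\sum f_\theta\Big\|_6^6\lesssim1+M^{-2}D^6+M^8(\log n)^C(n^{1/2}D^3+n^{-1}D^6).$$
So for any fixed $c>0$, a suitable $M$ and all large $R$, Young's inequality gives
\begin{equation}\label{localised}
\Big\|\sum f_\theta\Big\|_6^6\le\big(C_cn(\log n)^C+cD^6\big)\Big(\sum\mu_\theta\Big)^3.
\end{equation}
By homogeneity this holds without the normalisation $\sum\mu_\theta=1$.

Now let $u_\theta$ be as in Definition \ref{defD}. The indices $1$ and $N$ are handled by the triangle inequality. Let $\psi_k(x)=\psi(R^{-10}x-k)$. By Lemma \ref{orth}(3) and H\"older's inequality, \eqref{localised} applies to the functions $\psi_ku_\theta$, with $\mu_{\theta,k}=C\||\psi_k|^{1/2}u_\theta\|_6^2$. By Minkowski's inequality,
$$\sum_k\Big(\sum_\theta\mu_{\theta,k}\Big)^3\lesssim\Big(\sum_\theta\|u_\theta\|_6^2\Big)^3.$$
Also $\sum_k\psi_k^6\gtrsim1$ and $\sum_k|\psi_k(x)-\psi_k(x+v_\theta t)|^6\lesssim(R^{-9}|t|)^6$. Therefore
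$$\Big\|\sum_\theta T_\theta u_\theta\Big\|_6\lesssim\Big(\sum_k\Big\|\sum_\theta T_\theta(\psi_ku_\theta)\Big\|_6^6\Big)^{1/6}+R^{-9}\sum_\theta\|u_\theta\|_6.$$
Since $N\le R$ and $D=D(2R)$, the theorem follows on taking $c$ small.\qed

\section{Appendix}

We prove Proposition \ref{sharp}. Let $k=\lfloor(d+1)/3\rfloor$ and $s_i=i/k$ for $0\le i<k$. By Hermite interpolation there is a polynomial $\phi$ of degree at most $3k-1\le d$ with $\phi(s_i)=\phi'(s_i)=0$ and $\phi''(s_i)=2$ for all $i$. Let $\delta$ be small in terms of $\phi$. Put $h=10\delta^{1/2}$, $M=\lfloor\delta^{-1/10}\rfloor$ and
$$S(x,t)=\sum_{i=0}^{k-1}\sum_{m=1}^Me\big((s_i+mh)x+m^2h^2t\big).$$
Since $(Mh)^3=O(\delta^{6/5})$, all $kM$ frequencies lie within $\delta/2$ of the graph. So $f=S\Psi$ has spectrum in $\mathcal N^\phi_{[0,1],\delta}$, where $\Psi(x,t)=\psi(\varepsilon x)\psi(\varepsilon t)$ and $\varepsilon$ is small.

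On $[s_i,s_i+Mh]$ we have $\phi''\ge1$, so no subinterval of length $h/2$ has property $P(\delta)$. For small $\varepsilon$, each interval of an admissible partition therefore sees at most one frequency, and each frequency is seen by at most two intervals. Hence $\sum\|f_I\|_6^2\lesssim kM\|\Psi\|_6^2$.

As $\varepsilon\to0$, the ratio $\|f\|_6^6/\|\Psi\|_6^6$ tends to the number of pairs of triples of frequencies with equal sums. There are $\gtrsim k^5$ solutions of $i_1+i_2+i_3=i_4+i_5+i_6$. By \cite[(2.50)]{B93}, there are $\gtrsim M^3\log M$ solutions in $\{1,\dots,M\}$ of
$$m_1+m_2+m_3=m_4+m_5+m_6,\qquad m_1^2+m_2^2+m_3^2=m_4^2+m_5^2+m_6^2.$$
So the decoupling constant is
$$\gtrsim\frac{(k^5M^3\log M)^{1/6}}{(kM)^{1/2}}\gtrsim d^{1/3}(\log R)^{1/6}.\qed$$

\begin{thebibliography}{99}
\bibitem{BGLSX} C. Biswas, M. Gilula, L. Li, J. Schwend and Y. Xi, \emph{$\ell^2$ decoupling in $\R^2$ for curves with vanishing curvature}, Proc. Amer. Math. Soc. 148 (2020).
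\bibitem{B93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.
\bibitem{Cal} A. P. Calder\'on, \emph{An atomic decomposition of distributions in parabolic $H^p$ spaces}, Adv. Math. 25 (1977), 216--225.
\bibitem{Du1} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.
\bibitem{Du2} J. Du, \emph{The sharp logarithmic loss in parabola decoupling}, arXiv:2612.33886.
\bibitem{GM} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, arXiv:2206.01093.
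\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, arXiv:2009.07953.
\bibitem{LY} Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.
\bibitem{Roy} H. Roy, \emph{Uniform decoupling for convex curves}, arXiv:2505.02981.
\bibitem{Yang} T. Yang, \emph{Uniform $l^2$-decoupling in $\R^2$ for polynomials}, arXiv:2006.03135.
\end{thebibliography}

\end{document}
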